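\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[title]{appendix}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{Hail Marys Without Regularity:\\ Uniqueness in Contests with Stochastic Progress}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two agents race for a prize, and each can advance safely, gamble, or drop out. For identical agents, \citet{Liu23} showed that exactly one Markov perfect equilibrium solves the Bellman equations, and asked whether there are others. We prove that, when ties are broken fairly, there are none. The result assumes no regularity, covers mixed strategies and arbitrary Markov exit rules, and lets the agents differ in every parameter except the discount rate. The follower always gambles. The leader gambles when the follower is about to quit if and only if the two agents' return-to-variance ratios have a positive sum. The Markov restriction cannot be removed: for all parameter values there is a continuum of subgame perfect equilibria. Uniqueness can also fail if a tie pays both agents in full, or if discount rates differ.
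\end{abstract}

\section{Introduction}
This paper asks how many equilibria a contest with stochastic progress has. Two agents pay a flow cost to stay in a race that only the current leader can win. Each can advance at a steady pace, take a risky move that changes the mean and variance of his progress, or leave for good. Is behavior in such a contest pinned down? Must the follower gamble, and when must the leader?

The game (Section \ref{sec:model}) is due to \citet{Liu23}. For identical agents he constructs a Markov perfect equilibrium (MPE) in which the follower gambles until he quits, while the leader's conduct depends on whether the risky move has a low, medium or high return. Among pure strategies with threshold exit rules, he shows that this is the only \emph{well-behaved} MPE, meaning the only one that solves the Bellman equations. He leaves open whether every MPE is well-behaved. The obstacle is that the gap between the agents stops moving when both play safe. The law of motion may then have several solutions or none, and payoffs need not be smooth.

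Our main result answers this question. With fair tie-breaking, the contest has exactly one MPE outcome, and its payoffs solve the Bellman equations (Propositions \ref{prop:exist} and \ref{prop:unique}). We allow all Borel action rules, mixing, and any Markov rule for dropping out. We also allow the agents to have different prizes, costs, hazard rates and risky moves. Heterogeneity shows what drives preemption: the leader's willingness to gamble depends on his rival's technology as well as his own, and he may take a gamble whose excess return is negative.

The proof (Section \ref{sec:MPE}) rests on the fact that either agent can keep the gap moving by himself. This deviation gives a one-sided bound on the second derivative of his payoff, and the bound is enough to apply the It\^o--Tanaka formula along any equilibrium path. Away from a tie, the gap cannot rest because the follower would lose money. At a tie, it cannot rest because one of the agents would prefer to gamble. What remains is a system of two equations, which we show has one solution.

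One would like to drop the word ``Markov'' as well. This is impossible (Section \ref{sec:limits}). For every parameter value, including Liu's three cases, the threat of returning to the MPE supports a continuum of other subgame perfect equilibria (Proposition \ref{prop:SPE}). Fair tie-breaking and a common discount rate cannot be dropped either (Proposition \ref{prop:sharp}).

\paragraph{Related Literature} The closest work is \citet{Liu23}. We use two of his ideas: a leader can lock in victory against a follower who plays safe, and exit thresholds should respond to each other less than one for one. His argument also relies on concavity of the leader's payoff, which fails when agents differ. As he notes, \citet{Harris93} derives Bellman equations for one-dimensional stochastic games under conditions that exclude vanishing variance.

\citet{AC07} study competition through the choice of variance, without exit. They find conditions under which close rivals both take risks, so that a dominant player emerges quickly. One of our non-Markov equilibria exploits a similar joint gain, enforced by reversion as in \citet{Friedman71}.

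Our contest is also a war of attrition. For an uncontrolled diffusion, \citet{DFM18} give conditions for uniqueness among threshold equilibria, \citet{GKK22} exclude mixing at a finite rate between asymmetric players, and \citet{DGM22} show that mixing in local time can nevertheless occur. No such equilibrium exists here. Technically, we use the link between excessive and concave functions, which goes back to Dynkin and is developed by \citet{DK03}.

\medskip
Section \ref{sec:model} defines the game and the equilibrium concept. Section \ref{sec:MPE} proves uniqueness, Section \ref{sec:limits} establishes its limits, and Section \ref{sec:concln} concludes. Proofs are collected in Appendix \ref{app:proof}.

\section{Model}\label{sec:model}
There are two agents $i\in\{1,2\}$, and $j$ denotes the opponent of $i$. Both discount at rate $r>0$. While agent $i$ stays in, he pays a flow cost $c_i>0$ and chooses the safe action $a_i=0$ or the risky move $a_i=1$. A value $a_i\in(0,1)$ represents mixing. His progress has drift $1+a_i\pi_i$ and variance rate $a_i\sigma_i^2$, where $\pi_i\in\R$ and $\sigma_i>0$, and the two agents' risks are independent. Put $v_i=\sigma_i^2/2$. The \emph{gap} $X$, agent 1's progress minus agent 2's, follows
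\begin{equation}\label{eq:sde}
dX=b\,dt+\sqrt{2v}\,dw,\qquad b=a_1\pi_1-a_2\pi_2,\quad v=a_1v_1+a_2v_2,
\end{equation}
where $w$ is a Wiener process.

When agent $i$ leads, he succeeds at rate $\lambda_i$, receives $P_i$, and ends the contest. We assume $\lambda_iP_i>c_i$. At a tie, each agent is the leader with probability one half. Dropping out is irreversible and yields zero, and an agent left alone counts as the leader. Define
\[
\rho_i=r+\lambda_i,\qquad W_i=\frac{\lambda_iP_i-c_i}{\rho_i}>0,
\]
so that $W_i$ is the value of a sure win. Let $\ell_i(x)$ equal $1$, $1/2$ or $0$ according as $i$ is ahead, tied or behind at gap $x$. After integrating out the time of success, the discount rate is $\rho=\ell_1\rho_1+\ell_2\rho_2$ and agent $i$'s flow payoff is $g_i=\ell_i\rho_iW_i-\ell_jc_i$.

A \emph{play} from $x$ consists of a filtered probability space satisfying the usual conditions, progressively measurable actions, stopping times $\tau_1,\tau_2$ at which the agents exit, and a solution of \eqref{eq:sde} from $x$ up to $\tau=\tau_1\wedge\tau_2$. With $A_t=\int_0^t\rho(X_u)\,du$, it pays agent $i$
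\begin{equation}\label{eq:payoff}
\E\Big[\int_0^\tau e^{-A_t}g_i(X_t)\,dt+e^{-A_\tau}W_i\one\{\tau_j<\tau_i\}\Big].
\end{equation}
Since $g_i\le\rho W_i$, no continuation of any path is worth more than $W_i$.

A \emph{Markov strategy} consists of a Borel action rule $s_i:\R\to[0,1]$ and an exit rule. The exit rule may be a set of states or any Markovian randomization, such as those in \citet{DGM22}; our proofs never use its form. Because \eqref{eq:sde} may have several solutions, a \emph{Markov profile} specifies two Markov strategies together with an \emph{outcome} from each $x$, that is, a play in which both are followed. The outcomes must themselves be Markov: for each stopping time $T$, on $\{T<\tau\}$, the conditional law of the rest of the play is that of the outcome from $X_T$. Let $V_i(x)$ be agent $i$'s payoff in the outcome from $x$.

There is no canonical way to evaluate a deviation under which \eqref{eq:sde} is ill-posed. We therefore use two equilibrium concepts, one at each extreme.

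\begin{Def}[Weak and strong MPE]\label{def:mpe}
A Markov profile is a \emph{weak MPE} if the following hold for each $i$ and $x$.
\begin{enumerate}
\item[(W1)] $V_i(x)\ge0$.
\item[(W2)] In the outcome from $x$, $V_i(X_\tau)=0$ almost surely on $\{\tau_i=\tau<\infty\}$.
\item[(W3)] Let $s:\R\to\{0,1\}$ be Borel, and let $T$ be the exit time from a bounded open interval containing $x$. If \eqref{eq:sde} with $a_i=s(X)$ and $a_j=s_j(X)$, started at $x$ and stopped at $T$, has a solution that is unique in law, then
\[
V_i(x)\ge\E\Big[\int_0^Te^{-A_t}g_i(X_t)\,dt+e^{-A_T}V_i(X_T)\Big].
\]
\end{enumerate}
It is a \emph{strong MPE} if, in addition, no play from $x$ in which $j$ follows his strategy pays $i$ more than $V_i(x)$.
\end{Def}

Each of (W1)--(W3) excludes one simple deviation. The first is to exit at once. The second is to restart one's strategy at the moment one is due to exit. The third is to stay in, use the pure rule $s$ until time $T$, and then conform again. The right side of (W3) ignores the possibility that $j$ exits before $T$, which can only understate the deviator's payoff. These deviations are unambiguous, so the three conditions are necessary for equilibrium however one treats ill-posed deviations. A strong MPE must withstand every history-dependent deviation, even when the deviator chooses the solution of \eqref{eq:sde}. We prove existence in the strong sense and uniqueness in the weak sense.

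\section{The Unique Markov Perfect Equilibrium}\label{sec:MPE}
We first construct an equilibrium, then show that there is no other, and finally specialize to identical agents. The leader's behavior turns on the number
\[
\Pi=\frac{\pi_1}{v_1}+\frac{\pi_2}{v_2}.
\]

\subsection{Equilibrium: Hail Marys and a Preemption Zone}
Call the states at which $i$ leads \emph{side $i$}. On side $i$, let $z$ be the distance of the gap from the point at which the follower $j$ exits. Define
\begin{equation}\label{eq:Gamma}
\Gamma_i(R)=\max\Big\{\frac{\rho_iR-\pi_j}{v_j},\ \frac{\rho_iR+\pi_i-\pi_j}{v_1+v_2}\Big\},
\end{equation}
and let $R_i$ solve
\begin{equation}\label{eq:R}
R_i'=1-R_i\,\Gamma_i(R_i),\qquad R_i(0)=0.
\end{equation}
Agent $i$'s \emph{preemption zone} has width
\[
z_i=\inf\{z\ge0:\rho_iR_i(z)\ge v_j\Pi\}\in[0,\infty].
\]
Suppose that the follower always gambles and the leader gambles when $z<z_i$. Then, up to additive constants, both agents' payoffs on side $i$ solve
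\begin{equation}\label{eq:side}
\rho_iY=\pi_jY'+v_jY''+\one\{z<z_i\}\,(v_iY''-\pi_iY').
\end{equation}
Let $d_i$ and $f_j$ be the solutions with $d_i(0)=0$, $d_i'(0)=1$ and $f_j(0)=1$, $f_j'(0)=0$. They describe the leader's shortfall from $W_i$ and the follower's payoff. None of these objects depends on the exit thresholds. Joining the two sides smoothly at a tie requires the thresholds to satisfy
\begin{equation}\label{eq:system}
\Psi_i(k_i,k_j)\equiv f_i(k_i)+f_i'(k_i)R_i(k_j)=\phi_i\equiv1+\frac{\rho_jW_i}{c_i},\qquad i=1,2.
\end{equation}

\begin{Prop}[Existence]\label{prop:exist}
System \eqref{eq:system} has exactly one solution $(k_1^*,k_2^*)\in(0,\infty)^2$. The following strategies form a strong MPE. Agent $i$ exits if and only if he trails by at least $k_i^*$. He takes the risky move whenever he is tied or behind. With a lead $y>0$, he takes it if and only if $k_j^*-y<z_i$. As a function of his own lead $y$, his payoff is
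\begin{equation}\label{eq:value}
V_i^*=\begin{cases}
0,&y\le-k_i^*,\\
(c_i/\rho_j)\big(f_i(k_i^*+y)-1\big),&-k_i^*\le y\le0,\\
W_i-C_i\,d_i(k_j^*-y),&0\le y\le k_j^*,\\
W_i,&y\ge k_j^*,
\end{cases}
\qquad C_i=\frac{c_if_i'(k_i^*)}{\rho_jd_i'(k_j^*)}.
\end{equation}
\end{Prop}

We write $s_i^*$ for these action rules. Since $z_i>0$ exactly when $\Pi>0$, either both agents preempt or neither does. In particular, a leader with $\pi_i<0$ gambles if his rival's risky move is good enough. A rival with a productive gamble tends to close the gap, so waiting becomes expensive for the leader. Indeed, if $\pi_j>\max\{0,\pi_i\}$, then $\Gamma_i(0)<0$ and the leader's payoff is strictly convex near the follower's exit point.

\subsection{Uniqueness}
Fix a weak MPE. At the outset nothing is known about $V_i$ beyond the bounds $0\le V_i\le W_i$. Four observations lead to uniqueness.

For a pure rule $s$ of agent $i$, let $b^s$ and $v^s$ be the coefficients in \eqref{eq:sde} when $a_i=s(x)$ and $a_j=s_j(x)$. Call $s$ \emph{regular} if $v^s$ is bounded away from zero. The rule $s\equiv1$ is always regular.

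\begin{Lem}[No convex kinks]\label{lem:concave}
Each $V_i$ is locally a difference of convex functions. For every regular $s$, its second derivative satisfies, as a measure on $\R$,
\begin{equation}\label{eq:super}
V_i''(dx)\le\frac{\rho V_i-g_i-b^sV_i'}{v^s}\,dx.
\end{equation}
\end{Lem}

An agent could profit from a convex kink by gambling across it, whatever his opponent does. The next observation disposes of mixed and non-threshold exit.

\begin{Lem}[Exit]\label{lem:exit}
There are $k_1,k_2\in(0,\infty)$ such that, in every outcome, $\tau$ is the first time at which $X$ lies outside $I=(-k_1,k_2)$, and only the follower exits then. Moreover, $0<V_i<W_i$ on $I$.
\end{Lem}

A follower who is willing to leave at some deficit has nothing to hope for at a larger one, because any comeback must pass through a state that is worth zero to him. The third observation determines the actions.

\begin{Lem}[Away from a tie]\label{lem:side}
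Almost everywhere on the part of side $i$ that lies in $I$, the follower takes the risky move and $s_i=\one\{z<z_i\}$. There, $W_i-V_i$ is a positive multiple of $d_i(z)$, and $V_j=(c_j/\rho_i)(f_j(z)-1)$.
\end{Lem}

The idea is that time spent with a motionless gap costs the follower money. Only a convex kink could make up for this loss, and there is none. The argument does not apply at a tie, where both flow payoffs may be positive.

\begin{Lem}[At a tie]\label{lem:tie}
No outcome spends positive time in a Lebesgue-null set of states. Both $V_1$ and $V_2$ are differentiable at $0$.
\end{Lem}

Resting at a tie postpones the day on which one agent stops paying. The proof shows that at least one agent would rather move on. Together, the lemmas give our main result.

\begin{Prop}[Uniqueness]\label{prop:unique}
Every weak MPE has the payoffs \eqref{eq:value} and, from every state, the same outcome in law as the equilibrium of Proposition \ref{prop:exist}. Its action rules equal $s_1^*,s_2^*$ almost everywhere on $(-k_1^*,k_2^*)$. In particular, on that interval its payoffs are continuously differentiable and solve the Bellman equations at all but finitely many points.
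\end{Prop}

\subsection{Identical Agents}
For identical agents, put $\phi=\lambda P/c$ and
\[
\bar\pi=\frac{\sigma\sqrt{r+\lambda}}{2}\cdot\frac{\sqrt{2\phi(\sqrt{\phi^2+8}+\phi)-8}}{\sqrt{\phi^2+8}+\phi}.
\]

\begin{Cor}[Identical agents]\label{cor:sym}
With identical agents, the unique MPE is symmetric. Before the follower exits, the leader never gambles if $\pi\le0$, and always gambles if $\pi\ge\bar\pi$. If $0<\pi<\bar\pi$, he gambles exactly when his lead exceeds some $k^{**}\in(0,k^*)$.
\end{Cor}

These are the low, high and medium return equilibria of \citet{Liu23}.\footnote{In the low and medium return cases, Liu has both agents play safe at an exact tie. We have them gamble there, which makes the solution of \eqref{eq:sde} unique and leaves his payoffs unchanged.} Thus his Propositions $1'$--$3'$ hold without the qualifier ``well-behaved,'' and in mixed strategies.

\section{The Limits of Uniqueness}\label{sec:limits}
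Proposition \ref{prop:unique} assumes Markov behavior, fair tie-breaking and a common discount rate. This section shows that it becomes false without any one of them.

\subsection{Non-Markov Equilibria}
An agent's actions can be read from the quadratic variation of his progress, so strategies may react to them. An \emph{agreement} specifies pure action rules $\hat s_i$, exit thresholds $\hat k_i$, and a set of \emph{bound} agents. Both agents follow it until a bound agent breaks it, and they play the MPE from then on.

A bound agent breaks the agreement at once if he stays in when he should exit. If he departs from his action rule, the agreement ends at rate $\kappa|a_i-\hat s_i(X)|$. For finite $\kappa$, this means that conduct is reviewed at the rings of a public Poisson clock. For $\kappa=\infty$ no clock is needed, and the agreement ends at $\inf\{t:\int_0^t|a_i-\hat s_i(X_u)|\,du>0\}$.\footnote{With $\kappa=\infty$ we adopt the usual convention that an agent who follows his strategy does not set off the reversion himself. Finite $\kappa$ avoids instantaneous reactions to actions, and hence the indeterminacy discussed by \citet{SS89}.} The agreement is a \emph{subgame perfect equilibrium} if, in both phases and from every state, no play in which one agent follows his strategy pays the other more than conforming does.

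\begin{Prop}[Non-Markov equilibria]\label{prop:SPE}
For all parameter values and either agent $i$, there is a continuum of agreements with distinct outcomes and the following properties.
\begin{enumerate}
\item Each is a subgame perfect equilibrium for all sufficiently large $\kappa$, including $\kappa=\infty$.
\item Each pays $i$ strictly more than the MPE at every state in $(-k_1^*,k_2^*)$.
\end{enumerate}
If $\Pi\le0$, the agreements can be chosen to pay both agents strictly more.
\end{Prop}

Two different mechanisms are at work. If $\Pi\le0$, the leader plays safe in the MPE. Near a tie, however, extra variance shortens a costly contest, and the follower gains more from it than the leader loses. Each agent therefore promises to gamble when he is slightly ahead.

If $\Pi>0$, the leader gambles near the follower's exit point, and this gamble itself gives the follower a reason to stay. The leader promises instead to play safe within $\delta$ of that point. The promise costs him an amount of order $\delta^2$, but it moves the follower's threshold inward by an amount of order $\delta$. In this equilibrium the leader avoids risk exactly where the preemptive motive is supposed to be strongest.

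\subsection{Ties and Discount Rates}
Read literally, the payoff formula of \citet{Liu23} gives the full prize to both agents if success occurs at a tie. This has no effect on his equilibrium payoffs, but it matters for uniqueness.

\begin{Prop}[Necessity of the remaining assumptions]\label{prop:sharp}\
\begin{enumerate}
\item Suppose that the agents are identical and a tie counts as a lead for both, so that $g_i(0)=\lambda P-c$ and $\rho(0)=r+\lambda$. Then there are at least two strong MPEs with different payoffs.
\item Suppose that the agents may have different discount rates. Then for some parameter values there are at least three strong MPEs with different exit thresholds.
\end{enumerate}
\end{Prop}

In the first case, the agents can freeze a tie and both collect the value of a sure win. In the second, an impatient leader's preemption zone acts as a barrier to a patient follower. The follower quits where the barrier is, and the barrier is placed where he is expected to quit.

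\section{Conclusion}\label{sec:concln}
The contest with stochastic progress has a single Markov perfect outcome. Smooth payoffs, pure actions and threshold exit all follow from equilibrium, even when the agents are very different. History dependence, in contrast, always creates further equilibria. We have not described the whole set of subgame perfect payoffs, and we have not treated the variant in which the follower can also succeed.

\newpage
\begin{appendices}
\numberwithin{equation}{section}
\renewcommand{\theLem}{\thesection.\arabic{Lem}}
\setcounter{Lem}{0}

\section{Proofs}\label{app:proof}
\subsection{Proofs for Section \ref{sec:MPE}}
We use three standard facts.
\begin{enumerate}
\item[(F1)] If $b$ and $v$ are bounded Borel functions of the state and $v$ is bounded away from zero, then \eqref{eq:sde} has a weak solution from each point. It is unique in law and strong Markov \citep[Theorems 5.5.15 and 5.4.20]{KS91}.
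\item[(F2)] Let $X$ be a continuous semimartingale with local times $L_t^y$. For a difference of convex functions $V$ with left derivative $V'$, and for Borel $h\ge0$,
\[
V(X_t)=V(X_0)+\int_0^tV'(X)\,dX+\frac12\int L_t^y\,V''(dy),\qquad\int_0^th(X)\,d\langle X\rangle=\int h(y)L_t^y\,dy.
\]
Also, $L_t^y$ grows only when $X_t=y$ \citep[Section VI.1]{RY99}. Hence It\^o's formula holds when $V'$ is locally Lipschitz, and a play spends no time in a null set of states while $v>0$.
\item[(F3)] Consider $\rho Y=mY'+vY''$ on $[0,k]$, with $\rho,v>0$ and with $1/v$ and $m/v$ integrable. Solutions are determined by their initial data, and the Wronskian of two solutions is a constant times $e^{-\int m/v}$. Since $(e^{\int m/v}Y')'=e^{\int m/v}\rho Y/v$, a nonzero solution with $Y(0),Y'(0)\ge0$ has $Y,Y'>0$ on $(0,k]$.
\end{enumerate}
Applying (F3) to \eqref{eq:side} gives, for $z>0$,
\begin{equation}\label{eq:wronski}
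f_jd_i'>f_j'd_i,\qquad\text{and hence}\qquad\frac{f_j''}{f_j'}>\frac{d_i''}{d_i'}.
\end{equation}
The second inequality holds because $Y''/Y'=(\rho_iY/Y'-m)/v$ for both functions.

For payoff functions $V_1,V_2$, the gains from the risky move are
\[
G_1=\pi_1V_1'+v_1V_1'',\qquad G_2=-\pi_2V_2'+v_2V_2''.
\]

\begin{Lem}\label{lem:local}
Take any play from $x$ and any bounded stopping time $T\le\tau$. Almost surely on $\{\langle X\rangle_T>0\}$, we have $L_T^y>0$ for all $y$ in some neighborhood of $x$.
\end{Lem}
\begin{proof}
The coefficients are bounded and satisfy $|b|\le v\max_i|\pi_i|/v_i$. By Novikov's criterion and Girsanov's theorem, $X_{\cdot\wedge T}$ is a martingale under an equivalent measure, which leaves local times unchanged. It is then a time-changed Brownian motion, and $L_T^y$ is Brownian local time at time $\langle X\rangle_T$. At any positive time, Brownian local time is continuous in $y$ and positive at the starting point.
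\end{proof}

\begin{Lem}\label{lem:ode}\
\begin{enumerate}
\item[(a)] On $[0,\infty)$ we have $R_i'>0$, $R_i=d_i/d_i'$ and $d_i''/d_i'=\Gamma_i(R_i)$. The function $\pi_id_i'-v_id_i''$ is positive for $z<z_i$ and negative for $z>z_i$.
\item[(b)] A solution of \eqref{eq:side} satisfies $\pi_jY'+v_jY''>0$ wherever $Y,Y'>0$.
\item[(c)] System \eqref{eq:system} has exactly one solution in $(0,\infty)^2$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) The right side of \eqref{eq:R} is locally Lipschitz in $R$, equals $1$ at $0$, and is negative for large $R$. So $R_i$ rises toward its first positive zero without reaching it, and $R_i'>0$.

The two entries in \eqref{eq:Gamma} are increasing in $R$, and both equal $\pi_i/v_i$ when $\rho_iR=v_j\Pi$. The second has the smaller slope, so it is the larger one exactly when $\rho_iR<v_j\Pi$. Write \eqref{eq:side} as $\rho_iY=m(z)Y'+v(z)Y''$. Then $\Gamma_i(R_i(z))=(\rho_iR_i(z)-m(z))/v(z)$. Thus $R_i$ and $d_i/d_i'$ both solve $R'=1-R(\rho_iR-m)/v$ with $R(0)=0$, and they coincide. It follows that $d_i''/d_i'=\Gamma_i(R_i)$, which is below $\pi_i/v_i$ for $z<z_i$ and above it for $z>z_i$.

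(b) For $z\ge z_i$ the expression equals $\rho_iY$. If $z<z_i$, then $\Pi>0$, and \eqref{eq:side} gives
\[
(v_1+v_2)(\pi_jY'+v_jY'')=v_j\rho_iY+v_1v_2\Pi\,Y'>0.
\]

(c) By \eqref{eq:wronski}, part (a) and \eqref{eq:Gamma}, for all $k_i,k_j>0$,
\[
\frac{f_i''(k_i)}{f_i'(k_i)}>\Gamma_j(R_j(k_i))\ge\frac{\pi_j-\pi_i}{v_1+v_2}\ge-\Gamma_i(R_i(k_j)).
\]
Therefore, except at $k_i=z_j$, where $f_i''$ may jump,
\begin{equation}\label{eq:dominance}
\frac{\partial\Psi_i}{\partial k_i}=f_i'\Big(1+R_i\frac{f_i''}{f_i'}\Big)>f_i'\big(1-R_i\Gamma_i(R_i)\big)=f_i'R_i'=\frac{\partial\Psi_i}{\partial k_j}>0.
\end{equation}
Suppose two solutions differ by $(\Delta_1,\Delta_2)\ne0$. After relabeling the agents and the solutions, $\Delta_1\ge|\Delta_2|$. By \eqref{eq:dominance}, $\Psi_1$ increases strictly along the segment joining them, a contradiction.

For existence, note that $f_i$ is positive and increasing, and eventually solves an equation with constant coefficients whose characteristic roots have opposite signs. So $f_i\to\infty$. Since $\Psi_i(0,k_j)=1<\phi_i$, the equation $\Psi_i=\phi_i$ has a unique root $k_i=BR_i(k_j)>0$ for each $k_j\ge0$. The function $BR_i$ is continuous and decreasing, so $BR_1\circ BR_2$ maps $[0,BR_1(0)]$ into itself and has a fixed point.
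\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
The first claim is Lemma \ref{lem:ode}(c). Under the stated strategies some agent gambles at every state, so by (F1) the outcomes exist, are unique in law, and are Markov.

The choice of $C_i$ and \eqref{eq:system} make $V_i^*$ continuously differentiable at the tie. The conditions $f_i(0)=1$ and $f_i'(0)=0$ do the same at $i$'s exit point. Up to $j$'s exit point, $V_i^*$ therefore has a Lipschitz derivative and is $C^2$ off a finite set. It is also nonnegative. Take any play in which $j$ follows his strategy, and consider
\begin{equation}\label{eq:N}
N_t=\int_0^{t\wedge\tau}e^{-A_u}g_i(X_u)\,du+e^{-A_{t\wedge\tau}}V_i^*(X_{t\wedge\tau}).
\end{equation}
By (F2), its drift is $e^{-A_t}$ times $g_i-\rho V_i^*+bV_i^{*\prime}+vV_i^{*\prime\prime}$.

Beyond $i$'s exit point this expression equals $-c_i$. In the continuation region, off the finite set, \eqref{eq:side} shows that it equals $(a_i-s_i^*)G_i$. When $i$ follows, $G_i$ is a positive multiple of $\pi_if_i'+v_if_i''$. When he leads, it is a positive multiple of $\pi_id_i'-v_id_i''$. By Lemma \ref{lem:ode}(a) and (b), the drift is nonpositive, and it is zero if $a_i=s_i^*$. The play spends time in the finite set only while $v=0$. In that case $j$ is playing safe and so is strictly ahead, and the expression equals $-c_i-\rho V_i^*<0$.

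Hence $N$ is a bounded supermartingale, and it is a martingale in the outcome. Since $V_i^*\ge0$ everywhere and $V_i^*=W_i$ where $j$ exits, the play pays $i$ at most $V_i^*(x)$, with equality in the outcome. Conditions (W1) and (W2) are immediate. For (W3), stop $N$ at $T\wedge\tau_j$ and recall that no continuation after $\tau_j$ is worth more than $W_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:concave}]
Let $s$ be regular, and let $\psi$ solve $v^s\psi''+b^s\psi'-\rho\psi+g_i=0$ on $\R$. Let $u_0$ and $u_1$ solve the homogeneous equation with initial data $(1,0)$ and $(0,1)$ at $0$. All three functions have locally Lipschitz derivatives. By (F3), applied in both directions, $u_0>0$ and $\xi=u_1/u_0$ has $\xi'>0$. Define $U$ on the open interval $\xi(\R)$ by $V_i=\psi+u_0\,U(\xi)$.

By (F1), condition (W3) applies to $s$ on every bounded interval. By It\^o's formula, its right side is the solution of the differential equation that agrees with $V_i$ at the two endpoints. This solution is $\psi$ plus $u_0$ times an affine function of $\xi$. So (W3) says that $U$ lies above its chords, and $U$ is concave.

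Hence $V_i$ is locally Lipschitz, with a derivative of locally bounded variation. Differentiating twice, and using that $u_0$ and $u_0\xi$ solve the homogeneous equation, we obtain
\[
V_i''(dx)-\frac{\rho V_i-g_i-b^sV_i'}{v^s}\,dx=u_0\,\xi'\,d\big(U'(\xi)\big)\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exit}]
\emph{Step 1: $V_i>0$ wherever $i$ is not behind.} Suppose $V_1(x)=0$ for some $x\ge0$. Then $x$ is a minimum of $V_1$. Since \eqref{eq:super} excludes convex kinks, both one-sided derivatives vanish at $x$. Take $s\equiv1$. Just to the right of $x$, the numerator in \eqref{eq:super} is close to $-\rho_1W_1<0$. So $V_1$ is strictly concave there and becomes negative, contradicting (W1). Agent 2 is treated in the same way. By (W2), an agent exits only when he is strictly behind.

\emph{Step 2: if $V_i(x)=W_i$, then $\tau=0$ in the outcome from $x$.} By \eqref{eq:payoff},
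\[
W_i-V_i(x)=\E\Big[\int_0^\tau e^{-A_t}\ell_j(X_t)(\rho_jW_i+c_i)\,dt+e^{-A_\tau}W_i\one\{\tau_i=\tau<\infty\}\Big].
\]
If this is zero, then $i$ is strictly ahead at almost every $t<\tau$ and does not exit at $\tau$. Thus $V_j(x)=-c_j\E\int_0^\tau e^{-A_t}dt$, and (W1) forces $\tau=0$.

\emph{Step 3: the thresholds.} The set $Z_1=\{V_1=0\}$ is closed and lies in $(-\infty,0)$. Suppose it is empty. By (W2) and Step 1, nobody exits while $X<0$. If $T$ is the hitting time of $0$ from $x<0$, then
\[
V_1(x)\le-\frac{c_1}{\rho_2}+\Big(W_1+\frac{c_1}{\rho_2}\Big)\E e^{-\rho_2T}.
\]
The coefficients of \eqref{eq:sde} are bounded, so the expectation tends to zero as $x\to-\infty$. This contradicts (W1). We may therefore put $-k_1=\max Z_1<0$, and likewise $k_2=\min\{V_2=0\}>0$.

Start from $x<-k_1$, and now let $T$ be the hitting time of $-k_1$. On $\{T<\tau\}$, agent 1's continuation payoff at $T$ is $V_1(-k_1)=0$. On $\{\tau\le T,\ \tau<\infty\}$ it is agent 1 who exits, again with payoff zero. So $V_1(x)=-c_1\E\int_0^{T\wedge\tau}e^{-A_t}dt$. Since $T>0$, (W1) gives $\tau=0$, and thus $V_1(x)=0$ and $V_2(x)=W_2$. By continuity $V_2(-k_1)=W_2$, so Step 2 gives $\tau=0$ from $-k_1$ as well. The other side is symmetric.

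Both payoffs are positive on $I$, so by (W2) nobody exits in $I$. By the Markov property, the play ends as soon as $X$ leaves $I$, and by Step 1 only the follower exits. Finally, $\tau>0$ from every $x\in I$, so Step 2 gives $V_i<W_i$ on $I$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:side}]
Let $b(x)$ and $v(x)$ be the coefficients under $(s_1,s_2)$. By Lemma \ref{lem:concave}, $V_i''=q_i\,dx-\nu_i$, where $q_i$ is a finite-valued, locally integrable Borel function and $\nu_i\ge0$ is a singular measure. Put
\[
e_i=g_i-\rho V_i+bV_i'+vq_i.
\]

\emph{Step 1: the gap does not rest away from a tie.} Take an outcome from $x\in I$. By Lemma \ref{lem:exit} and the Markov property, the process \eqref{eq:N} with $V_i$ in place of $V_i^*$ is the conditional expectation of $i$'s realized payoff. It is thus a continuous martingale, and its finite-variation part vanishes. By (F2),
\begin{equation}\label{eq:identity}
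\int_0^te_i(X_u)\,du=\frac12\int L_t^y\,\nu_i(dy),\qquad t\le\tau.
\end{equation}
The right side is nondecreasing in $t$. Hence, almost surely,
\begin{equation}\label{eq:sign}
e_1(X_t)\ge0\quad\text{and}\quad e_2(X_t)\ge0\qquad\text{for almost every }t<\tau.
\end{equation}
Where $v=0$ we also have $b=0$, so $e_i=g_i-\rho V_i$. At such a state other than $0$, this is at most $-c_i$ for the follower. Therefore no outcome spends time in $\{v=0\}\setminus\{0\}$.

\emph{Step 2: a local principle.} Suppose that the outcome from $x\in I$ admits a bounded stopping time $0<T\le\tau$ such that, almost surely, $v(X_t)>0$ for almost every $t<T$. We claim that, on a neighborhood of $x$, we have $\nu_i=0$, and $e_i=0$ and $v>0$ almost everywhere.

Let $S$ be a Borel null set carrying $\nu_i$. The right side of \eqref{eq:identity} grows only on $\{t:X_t\in S\}$. By (F2), this set of times has measure zero in $[0,T]$. The left side is absolutely continuous, so both sides vanish on $[0,T]$. Using (F2) again,
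\[
\int L_T^y\,\nu_i(dy)=0,\qquad\int|e_i(y)|L_T^y\,dy=0,\qquad\int_{\{v=0\}}L_T^y\,dy=0.
\]
Since $\langle X\rangle_T>0$, Lemma \ref{lem:local} proves the claim.

By Step 1, the claim applies at every $x\in I\setminus\{0\}$, with $T$ the minimum of $1$, $\tau$ and the hitting time of $0$. So its conclusions hold on all of $I\setminus\{0\}$.

\emph{Step 3: monotonicity.} On side $i$, regard $D=W_i-V_i$ and $F=V_j+c_j/\rho_i$ as functions of $z\in[0,k_j]$. By Step 2, both have absolutely continuous derivatives and solve, almost everywhere,
\begin{equation}\label{eq:general}
\rho_iY=s_j(\pi_jY'+v_jY'')+s_i(v_iY''-\pi_iY').
\end{equation}
Write this as $\rho_iY=mY'+vY''$. The ratio $m/v$ is bounded. Since $\rho_iF/v=F''+(m/v)F'$ and $\rho_iF\ge c_j$, the function $1/v$ is integrable, and (F3) applies.

We have $D(0)=0$ and $D>0$ on $(0,k_j]$, so $D'(0)>0$. The payoff $V_j$ is nonnegative, vanishes beyond $j$'s exit point, and has no convex kink there. So $F(0)=c_j/\rho_i$ and $F'(0)=0$. Hence $D'>0$ and $F'>0$ on $(0,k_j]$.

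\emph{Step 4: $s_j>0$ almost everywhere on side $i$ within $I$.} Otherwise, there is a state $x\in I$ on side $i$ such that $s_j(x)=0$ and every neighborhood of $x$ meets $\{s_j=0\}$ in positive measure. Let $i$ deviate to $s\equiv0$. The constant path solves \eqref{eq:sde} from $x$. Every solution satisfies
\[
\int_{\{s_j=0\}}L_t^y\,dy=\int_0^t\one\{s_j(X)=0\}\,d\langle X\rangle=0.
\]
By Lemma \ref{lem:local}, $\langle X\rangle\equiv0$. The drift then vanishes too, so the constant path is the only solution. Now (W3) gives $V_i(x)\ge W_i$, contradicting Lemma \ref{lem:exit}.

\emph{Step 5: the actions.} For either agent $i$, subtracting $e_i=0$ from \eqref{eq:super} gives $(s-s_i)G_i\le0$ almost everywhere on $I$, for every regular $s$. Taking $s\equiv1$ shows that $G_i\le0$ almost everywhere on $\{s_i<1\}$. Taking $s=\one\{s_j<1/n\}$ for $n=1,2,\dots$ shows that $G_i\ge0$ almost everywhere on $\{s_i>0,\ s_j>0\}$.

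On side $i$, we have $G_i=\pi_iD'-v_iD''$ and $G_j=\pi_jF'+v_jF''$. In view of Step 4, almost everywhere,
\begin{equation}\label{eq:opt}
s_i(v_iD''-\pi_iD')=\min\{0,\ v_iD''-\pi_iD'\},\qquad s_j<1\ \Rightarrow\ \frac{F''}{F'}\le-\frac{\pi_j}{v_j}.
\end{equation}
Consider a point at which \eqref{eq:general} and \eqref{eq:opt} hold and $s_j<1$. In the equation for $F$, the left side is positive and the first term on the right is nonpositive. So $s_i>0$ and $F''/F'>\pi_i/v_i$. Then \eqref{eq:opt} gives
\[
\frac{D''}{D'}\le\frac{\pi_i}{v_i}<\frac{F''}{F'}\le-\frac{\pi_j}{v_j}.
\]
Both terms on the right of the equation for $D$ are now nonpositive, which contradicts $D>0$. Hence $s_j=1$ almost everywhere.

With $R=D/D'$ and $\gamma=D''/D'$, the equation for $D$ becomes
\[
\rho_iR=\pi_j+v_j\gamma+\min\{0,\ v_i\gamma-\pi_i\},
\]
which is equivalent to $\gamma=\Gamma_i(R)$. Since $R'=1-R\gamma$ and $R(0)=0$, we get $R=R_i$. Lemma \ref{lem:ode}(a) and \eqref{eq:opt} give $s_i=\one\{z<z_i\}$ almost everywhere. So \eqref{eq:general} is \eqref{eq:side}, and the initial data in Step 3 identify $D$ and $F$.
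\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tie}]
Suppose that some outcome spends positive time at $0$ with positive probability. Then $v(0)=0$ by (F2), and \eqref{eq:sign} gives $g_i(0)\ge\rho(0)V_i(0)$ for both agents. Put $D_i=W_i-V_i(0)$ and $F_i=V_i(0)+c_i/\rho_j$. The last inequality reads $\rho_iD_i\ge\rho_jF_i$. Multiplying over $i$ gives
\begin{equation}\label{eq:rest}
D_1D_2\ge F_1F_2.
\end{equation}
Let $D_i'>0$ and $F_i'>0$ be the slopes of $V_i$ with respect to $i$'s own lead, just ahead of and just behind the tie. There are no convex kinks, so $D_i'\le F_i'$. By Lemma \ref{lem:side} and \eqref{eq:wronski},
\[
F_jD_i'>F_j'D_i\ge D_j'D_i.
\]
Multiplying over $i$ gives $F_1F_2>D_1D_2$, which contradicts \eqref{eq:rest}.

Together with Step 1 of the preceding proof, this shows that $v(X_t)>0$ for almost every $t<\tau$ in every outcome. By (F2), no time is spent in null sets. Step 2 of that proof now applies at $x=0$ and yields $\nu_i(\{0\})=0$. So $V_i$ is differentiable at $0$.
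\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
By Lemmas \ref{lem:exit} and \ref{lem:side}, $V_i$ has the form \eqref{eq:value} with thresholds $(k_1,k_2)$ and some constant $C_i>0$. Continuity and differentiability at the tie give
\[
W_i-C_id_i(k_j)=\frac{c_i}{\rho_j}\big(f_i(k_i)-1\big),\qquad C_id_i'(k_j)=\frac{c_i}{\rho_j}f_i'(k_i).
\]
Eliminating $C_i$ yields \eqref{eq:system}. By Lemma \ref{lem:ode}(c), $(k_1,k_2)=(k_1^*,k_2^*)$, and so $V_i=V_i^*$.

The action rules equal $s_i^*$ almost everywhere on $I$, and by Lemma \ref{lem:tie} the exceptional states take up no time. Each outcome therefore solves \eqref{eq:sde} with the rules $s_i^*$ until it leaves $I$, and (F1) determines its law. The Bellman equations were verified in the proof of Proposition \ref{prop:exist}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
Uniqueness in \eqref{eq:system} gives $k_1^*=k_2^*=k^*$, and $\phi_i=\phi$. If $\pi\le0$, then $z_i=0$.

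Let $\pi>0$ and $\eta=\sqrt{r+\lambda}/\sigma$. In the preemption zone, $f_i(z)=\cosh\eta z$ and $R_i(z)=\eta^{-1}\tanh\eta z$. So $\tanh\eta z_i=2\pi/(\sigma\sqrt{r+\lambda})$, with $z_i=\infty$ if the right side is at least $1$. The function $\Psi_i(k,k)$ is strictly increasing. For $k\le z_i$ it equals $\cosh(2\eta k)/\cosh(\eta k)$, which is also strictly increasing, and which takes the value $\phi$ at the point $k^H$ where $\cosh\eta k^H=(\phi+\sqrt{\phi^2+8})/4$. Hence $k^*\le z_i$ if and only if $k^H\le z_i$. Computing $\tanh\eta k^H$ shows that this is the condition $\pi\ge\bar\pi$. Otherwise, $k^{**}=k^*-z_i\in(0,k^*)$.
\end{proof}

\subsection{Proofs for Section \ref{sec:limits}}
\begin{proof}[Proof of Proposition \ref{prop:SPE}]
Write $k_i$ for $k_i^*$ and $I=(-k_1,k_2)$. Each agreement below has a variance coefficient bounded away from zero. An agent plays safe in it only when he is strictly ahead, and a bound agent has $\hat k_i=k_i$. Let $\hat V_i$ be the payoff from the agreement and $\hat G_i$ the associated gain from the risky move. Put $E_i=\hat V_i-V_i^*$.

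\emph{Step 1: a criterion.} A bound agent $i$ has no profitable deviation for large $\kappa$ if
\begin{enumerate}
\item[(i)] $E_i>0$ on $I$; and
\item[(ii)] outside some compact $K\subset I$, $\hat s_i$ maximizes $a\hat G_i$ over $a\in[0,1]$ almost everywhere in the agreement's continuation region.
\end{enumerate}
To see this, consider \eqref{eq:N} with $\hat V_i$ in place of $V_i^*$ for as long as the agreement lasts. For finite $\kappa$, its drift in that phase is $e^{-A_t}$ times
\[
(a_i-\hat s_i)\hat G_i-\kappa|a_i-\hat s_i|E_i.
\]
This is nonpositive outside $K$ by (ii). It is nonpositive on $K$ for large $\kappa$, because $\hat G_i$ is bounded and $\min_KE_i>0$. Times at which $v=0$ contribute a negative drift, as in the proof of Proposition \ref{prop:exist}. At $i$'s exit point the agreement phase ends, and $\hat V_i=V_i^*=0$ there. After reversion, Proposition \ref{prop:exist} applies. So the process is a supermartingale and no deviation pays. For $\kappa=\infty$, the drift is zero until the agreement ends, and the jump at that moment is $-e^{-A_t}E_i\le0$.

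\emph{Step 2: a formula for $E_i$.} Let $\hat b,\hat v$ and $b^*,v^*$ be the coefficients under the agreement and under the MPE. On $\hat I=(-\hat k_1,\hat k_2)\subset I$,
\[
\hat vE_i''+\hat bE_i'-\rho E_i=-\chi_i,\qquad\chi_i=(\hat b-b^*)V_i^{*\prime}+(\hat v-v^*)V_i^{*\prime\prime}.
\]
Let $u_-$ and $u_+$ solve the homogeneous equation and vanish at the left and right ends of $\hat I$, with slopes $1$ and $-1$ there. Put $\omega=u_-'u_+-u_-u_+'$ and
\[
\mathcal G(x,y)=\frac{u_-(x\wedge y)\,u_+(x\vee y)}{\omega(y)}.
\]
Below, $E_i$ always vanishes at the left end, so variation of constants gives
\begin{equation}\label{eq:green}
E_i(x)=E_i(\hat k_2)\frac{u_-(x)}{u_-(\hat k_2)}+\int_{\hat I}\mathcal G(x,y)\frac{\chi_i(y)}{\hat v(y)}\,dy.
\end{equation}
The agreements are indexed by a small $\delta>0$, and their coefficients are bounded uniformly in $\delta$. By (F3), the functions $u_-'$, $-u_+'$ and $\omega$ are bounded above and away from zero, and $\omega'$ is bounded, uniformly in $\delta$.

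\emph{Step 3: the case $\Pi\le0$.} Here $z_1=z_2=0$. Define
\[
\alpha_i=v_i\frac{d_i''(k_j)}{d_i'(k_j)}-\pi_i,\qquad\bar\alpha_i=v_i\frac{f_j''(k_j)}{f_j'(k_j)}-\pi_i.
\]
Lemma \ref{lem:ode}(a) and \eqref{eq:wronski} give $\bar\alpha_i>\alpha_i>0$. Both agents are bound. The agreement is the MPE, except that $i$ also gambles when his lead lies in $(0,\delta_i)$, where $\delta_i=\delta/\alpha_i$.

Let $p_i=|V_i^{*\prime}(0)|>0$. Then $\chi_i=-p_i\alpha_i+O(\delta)$ where $i$ leads by less than $\delta_i$, and $\chi_i=p_i\bar\alpha_j+O(\delta)$ where he trails by less than $\delta_j$. On these intervals $\hat v=v_1+v_2$, and elsewhere $\chi_i=0$. By the bounds in Step 2, $y\mapsto\log\mathcal G(x,y)$ is Lipschitz near $0$, uniformly in $x\in I$ and in $\delta$. Since $E_i(k_2)=0$, formula \eqref{eq:green} gives
\[
E_i(x)=\mathcal G(x,0)\Big[\frac{p_i\,\delta}{v_1+v_2}\Big(\frac{\bar\alpha_j}{\alpha_j}-1\Big)+O(\delta^2)\Big]
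\]
uniformly in $x\in I$. Thus (i) holds for both agents when $\delta$ is small.

For (ii), take $K=[-\delta_2,\delta_1]$. Outside $K$ on side $i$, the function $W_i-\hat V_i$ is nonnegative, solves \eqref{eq:side} and vanishes at $z=0$. It is a nonnegative multiple of $d_i$, so the safe action is optimal by Lemma \ref{lem:ode}(a). Outside $K$ on side $j$, the function $E_i$ is a positive multiple of $d_j$. So $\hat V_i+c_i/\rho_j$ is a positive combination of $f_i$ and $d_j$, and the risky move is optimal by Lemma \ref{lem:ode}(b).

\emph{Step 4: the case $\Pi>0$.} Label the favored agent 1, and bind only him. Let $0<\delta<\min\{z_1,k_2\}$. The agreement is the MPE with two changes: agent 1 plays safe for $x>k_2-\delta$, and agent 2 exits at $\hat k_2=k_2-\varepsilon$. We choose $\varepsilon\in(0,\delta)$ so that agent 2 is best responding.

Let $z=k_2-x$. Let $\hat f$ solve $\rho_1Y=\pi_2Y'+v_2Y''$ on $[\varepsilon,\delta]$ and the side 1 equation \eqref{eq:side} on $[\delta,k_2]$, with $\hat f(\varepsilon)=1$ and $\hat f'(\varepsilon)=0$. Put $\theta=v_1/(v_1+v_2)$. Uniformly in $\varepsilon\in[0,\delta]$, we have $\hat f(\delta)-f_2(\delta)=O(\delta^2)$ and
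\[
\hat f'(\delta)-f_2'(\delta)=\rho_1\Big(\frac{\delta-\varepsilon}{v_2}-\frac{\delta}{v_1+v_2}\Big)+O(\delta^2)=\frac{\rho_1}{v_2}(\theta\delta-\varepsilon)+O(\delta^2).
\]
On $[\delta,k_2]$ the difference $\hat f-f_2$ is a linear combination of $f_2$ and $d_1$. The coefficient of $f_2$ is $O(\delta^2)$, and that of $d_1$ is $(\rho_1/v_2)(\theta\delta-\varepsilon)+O(\delta^2)$. Using \eqref{eq:system},
\[
\hat f(k_2)+\hat f'(k_2)R_2(k_1)-\phi_2=\frac{\rho_1}{v_2}(\theta\delta-\varepsilon)\big(d_1(k_2)+d_1'(k_2)R_2(k_1)\big)+O(\delta^2).
\]
The left side is continuous in $\varepsilon$. For small $\delta$ it is positive at $\varepsilon=\theta\delta/2$ and negative at $\varepsilon=\delta$. Choose a zero $\varepsilon\in(\theta\delta/2,\delta)$.

Now consider the function that equals $0$ for $x\ge\hat k_2$, equals $(c_2/\rho_1)(\hat f(k_2-x)-1)$ on $[0,\hat k_2]$, and equals $W_2-Cd_2(x+k_1)$ on $[-k_1,0]$. By the choice of $\varepsilon$, some $C>0$ makes it continuously differentiable. Where agent 1 plays safe, $\pi_2\hat f'+v_2\hat f''=\rho_1\hat f>0$, and elsewhere on side 1 the same sign follows from Lemma \ref{lem:ode}(b). The proof of Proposition \ref{prop:exist} therefore shows that this function is $\hat V_2$ and that agent 2 has no profitable deviation.

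Turn to agent 1. We have $E_1(\hat k_2)=C_1d_1(\varepsilon)\ge M_1\delta$ for a constant $M_1>0$. The function $\chi_1$ is bounded and supported in $[k_2-\delta,\hat k_2]$. For $y$ in this interval, monotonicity of $u_\pm$ gives
\[
\mathcal G(x,y)\le u_-(x)\,\frac{u_+(y)}{\omega(y)}=u_-(x)\,O(\delta).
\]
By \eqref{eq:green}, $E_1(x)\ge u_-(x)(M_2\delta-M_3\delta^2)$ on $\hat I$, for constants $M_2,M_3>0$. On $[\hat k_2,k_2)$ we have $\hat V_1=W_1>V_1^*$. So (i) holds for small $\delta$. For (ii), take $K=[0,\hat k_2]$. On side 2 the function $E_1$ is a positive multiple of $d_2$, and the risky move is optimal as in Step 3.

In both cases, different values of $\delta$ change the variance of the gap on different intervals, so they give different outcomes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
\emph{Part 1.} The profile of Proposition \ref{prop:exist} remains a strong MPE, because no play in which one agent follows it spends time at a tie. It has $V_i(0)<W$.

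For a second equilibrium, let $f$ solve $(r+\lambda)f=\pi f'+\frac12\sigma^2f''$ with $f(0)=1$ and $f'(0)=0$, and define $k$ by $f(k)=\phi$. Let each agent play safe when tied or ahead, gamble when behind, and exit at a deficit of $k$ or more. Select the solution of \eqref{eq:sde} that stays at $0$ once it gets there. An agent who is tied or ahead earns $W$, the most that is possible. For an agent with lead $y\in[-k,0]$, consider the function $c(f(k+y)-1)/(r+\lambda)$. It equals $W$ at $y=0$, has value and slope zero at $y=-k$, and has a positive gain from the risky move. The supermartingale argument of Proposition \ref{prop:exist}, stopped at the first tie, shows that this is his payoff and that he cannot improve on it.

\emph{Part 2.} Let $\lambda_1=\lambda_2=\lambda$, so that agent $i$ discounts at $\rho_i=r_i+\lambda$ in every state. Define $R_i$, $z_i$ and $d_i$ as before. Define $f_j$ by \eqref{eq:side} with $\rho_j$ in place of $\rho_i$, and put $\phi_i=\lambda P_i/c_i$. Parts (a) and (b) of Lemma \ref{lem:ode} are unaffected. With $c_i/\rho_i$ in place of $c_i/\rho_j$ in \eqref{eq:value}, the proof of Proposition \ref{prop:exist} turns every positive solution of \eqref{eq:system} into a strong MPE. We may choose $\rho_i>0$ and $\phi_i>1$ freely.

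Take $v_1=v_2=1$, $\pi_1=1$ and $\pi_2=3$, so that $\Pi=4$. For $\rho_2>12$,
\[
z_2=\int_0^{4/\rho_2}\frac{dR}{1-R-\rho_2R^2/2}
\]
is finite, and it tends to infinity as $\rho_2\downarrow12$. Fix $\rho_2$ with $\log9<z_2<\infty$.

The function $f_1$ solves $\rho_1Y=-2Y'+2Y''$ before $z_2$ and $\rho_1Y=Y'+Y''$ after it. As $\rho_1\to0$, we have $f_1(z_2)\to1$ and $f_1'(z_2)/\rho_1\to(e^{z_2}-1)/2>4$. Fix $\rho_1\le1$ so small that $\rho_1f_1(z_2)/f_1'(z_2)<1/2$. Then $f_1''/f_1'<-1/2$ on an interval $J$ just to the right of $z_2$. Since $\Gamma_1(R)\le0$ for $R\le2$, we have $R_1(k_2)\ge2$ for $k_2\ge2$. Hence $\partial\Psi_1/\partial k_1<0$ for $k_1\in J$ and $k_2\ge2$. Also, $\Psi_1$ is increasing in $k_2$.

Next, $R\,\Gamma_1(R)>1$ at $R=4/\rho_1$, so $R_1$ never reaches this level and $z_1=\infty$. Thus $\rho_2f_2=2f_2'+2f_2''$, which gives $f_2''/f_2'>-1$. Moreover $R_2<1$, because $\Gamma_2\ge1$ and $R_2'>0$. So $\Psi_2$ is strictly increasing in both arguments. The equation $\Psi_2=\phi_2$ therefore defines a continuous decreasing function $k_2=BR_2(k_1)$. Choose $\phi_2>\max_{[0,2]}(f_2+f_2')$, so that $BR_2>2$ everywhere.

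The function $\Theta(k_1)=\Psi_1(k_1,BR_2(k_1))$ is continuous, equals $1$ at $0$, exceeds $1$ elsewhere, and tends to infinity. It is strictly decreasing on $J$. Let $\phi_1$ be its value at an interior point of $J$. By the intermediate value theorem, $\Theta=\phi_1$ has at least three positive solutions.
\end{proof}
\end{appendices}

\end{document}
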